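# A short proof of the inviscid incompressible limit for compressible MHD with general data

Claude

*Autonomous unpublished manuscript*

**Abstract.** Jiang, Ju and Li proved that weak solutions of the compressible MHD equations in $\mathbb R^2$ or $\mathbb R^3$, with ill-prepared data, converge to the strong solution of ideal incompressible MHD as the Mach number, the shear viscosity and the magnetic diffusivity vanish. We give a short elementary proof. One linear identity removes the acoustic energy from the energy inequality. What remains is the usual weak–strong uniqueness computation in Elsässer variables. No Strichartz or stationary phase estimate is used, and the proof covers a larger range of parameters.

## 1. The theorem

Let $d\in\{2,3\}$, $a>0$ and $\gamma>1$. On $(0,T)\times\mathbb R^d$ consider

$$
\begin{aligned}
&\partial_t\rho+\operatorname{div}(\rho u)=0,\\
&\partial_t(\rho u)+\operatorname{div}(\rho u\otimes u-b\otimes b)+\nabla\Big(\frac{a\rho^\gamma}{\epsilon^2}+\frac{|b|^2}{2}\Big)=\mu\Delta u+\kappa\nabla\operatorname{div}u,\\
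&\partial_tb+\operatorname{div}(b\otimes u-u\otimes b)=\nu\Delta b,\qquad \operatorname{div}b=0 .
\end{aligned}\tag{1}
$$

Here $\mu,\nu>0$ and $\kappa=\mu+\lambda$ with $2\mu+d\lambda\ge0$, so $\kappa\ge0$. The unknowns and these coefficients depend on the Mach number $\epsilon$.

We write $\|\cdot\|_q$ for the norm of $L^q(\mathbb R^d)$, $\|\cdot\|=\|\cdot\|_2$, and $\langle f,h\rangle=\int f\cdot h\,dx$. Our tensor convention is $\langle f\otimes h,\nabla\psi\rangle=\langle f,h\cdot\nabla\psi\rangle$. The Leray projection is $P$, and $Q=I-P$.

The *energy variables* are $b$ and

$$
v=\sqrt\rho\,u,\qquad \Pi=\frac{F(\rho)}\epsilon,\qquad
F(\rho)=\operatorname{sgn}(\rho-1)\sqrt{\tfrac{2a}{\gamma-1}\big(\rho^\gamma-1-\gamma(\rho-1)\big)} .
$$

A *weak solution* is a distributional solution of (1) with the following properties:

- $0\le\rho\in C([0,T];L^1_{\rm loc})$ and $u,b\in L^2(0,T;H^1)$;
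- $\rho u$ and $b$ are continuous on $[0,T]$ as distributions, and $\rho,\rho u,b$ take the prescribed initial values;
- for almost every $t$,

$$
\|(\Pi,v,b)(t)\|^2+2\int_0^t\big(\mu\|\nabla u\|^2+\kappa\|\operatorname{div}u\|^2+\nu\|\nabla b\|^2\big)\le\|(\Pi,v,b)(0)\|^2 .\tag{2}
$$

The solutions in [JJL, Proposition 2.2], where $\gamma>d/2$, have these properties.

The limit system, with total pressure $p$, is

$$
\partial_tU+U\cdot\nabla U-B\cdot\nabla B+\nabla p=0,\quad
\partial_tB+U\cdot\nabla B-B\cdot\nabla U=0,\quad
\operatorname{div}U=\operatorname{div}B=0.\tag{3}
$$

Fix $s>d/2+1$ and let $\mathcal X=L^\infty(0,T;H^s)\cap W^{1,\infty}(0,T;H^{s-1})$. The strong solution of (3) with $H^s$ data belongs to $\mathcal X$ for every $T$ below its lifespan.

**Theorem.** *Assume that, as $\epsilon\to0$,*

$$
\mu\to0,\qquad\nu\to0,\qquad \frac{\epsilon^2}{\mu\sqrt\nu}\to0,\qquad \epsilon\lambda=O(1).\tag{4}
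$$

*Let $(\rho,u,b)$ be weak solutions of (1) whose initial data satisfy*

$$
(\Pi,v,b)(0)\to(\Pi_*,v_*,B_0)\quad\text{in }L^2.\tag{5}
$$

*Let $(U,B)\in\mathcal X$ solve (3) with data $(U_0,B_0)$, where $U_0=Pv_*$. Then:*

1. *$\rho\to1$ in $L^\gamma_2$ uniformly on $[0,T]$. More precisely, $\sup_{0\le t\le T}\int\Phi(\rho-1)\,dx\le C\epsilon^2$, where $\Phi(r)=r^2$ for $|r|\le\frac12$ and $\Phi(r)=|r|^\gamma$ otherwise.*
2. *$b\to B$ in $L^\infty(0,T;L^2)$.*
3. *$P(\sqrt\rho\,u)\to U$ in $L^\infty(0,T;L^2)$.*
4. *$\sqrt\rho\,u\to U$ in $L^r(0,T;L^2_{\rm loc})$ for all $1\le r<\infty$.*

This contains the main theorem of Jiang, Ju and Li [JJL, Theorem 2.3]. They assume $s>d/2+2$, $\mu=\epsilon^\alpha$ and $\nu=\epsilon^\beta$, with $\alpha,\beta>0$ and $\alpha+\beta<2$. For such powers, (4) requires only $\alpha+\beta/2<2$. Two conventions of [JJL] should be made explicit.

*Bulk viscosity.* Their standing assumption, made at their (1.7), is that the physical viscosity $\tilde\lambda=\epsilon\lambda$ is small. We ask only that it be bounded. In particular, $\lambda$ need not tend to zero.

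*The sign of $\Pi$.* They print $\Pi$ without the sign factor. However, they take their hypothesis to entail that $(\rho(0)-1)/\epsilon$ converges to the same limit $\Pi_*$ (their Remark 2.1, with their normalization $a\gamma=1$). Their proof needs this for the last term of $R_3^{\epsilon,\delta}$. That reading implies (5): by Lemma 1(a) below, the signed $\Pi(0)$ converges weakly to $\Pi_*$, and its norm converges to $\|\Pi_*\|$. If only $|\Pi(0)|$ converges while the sign oscillates, their Remark 2.1 fails, and neither their proof nor ours applies.

## 2. Earlier proofs and what is new

The proof in [JJL] adapts Masmoudi's argument for the Navier–Stokes equations [M]. It combines Brenier's modulated energy [Br] with Strichartz estimates, as used by Desjardins and Grenier [DG]. The solution is compared with the sum of the limit flow and a mollified acoustic wave. This leaves seven groups of remainders, some estimated separately for $d=2$ and $d=3$. The mollification is removed after Gronwall's lemma.

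Later work on related limits organizes this comparison as a relative energy inequality and again uses quantitative dispersive estimates. See Feireisl, Novotný and Sun [FNS] and Kwon [K] for MHD, and [FKM, TWZ] for flows without a magnetic field. I know of no proof of the theorem simpler than this scheme.

The present proof simplifies it in three ways.

- **The acoustic energy is removed first** (Section 5). This step does not involve the limit flow. It rests on an identity that is *linear* in the wave, and so extends by density to the exact finite-energy wave. No compressible relative energy inequality is needed, and no mollification parameter enters the nonlinear argument. That argument then reduces to the incompressible one (Section 6).
- **Only qualitative decay of the wave is needed** (Section 4). We derive it from dominated convergence, uniformly in the bulk viscosity.
- **All density errors are estimated once, in $L^1$** (Section 3). No integral is split according to the size of $\rho$, and both dimensions are treated together.

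The only tools are the Fourier transform and the Hölder, Young, Sobolev and Gronwall inequalities. Several ingredients are classical. The variable $\Pi$ and the use of an acoustic wave as a test function come from [M, JJL]. The bound (8) is a variant of one in [DG]. Expanding an $L^4$ norm in frequency is a standard device of restriction theory, and our use of non-resonance is in the spirit of Schochet [S]. Section 6 is the weak–strong computation for the Euler equations [L, §4.4], written in Elsässer's variables [E]. See [CF] for their use in uniqueness proofs.

**Conventions.** Replacing $(a,\epsilon)$ by $(1/\gamma,\epsilon/\sqrt{a\gamma})$ leaves (1), $\Pi$ and (4) unchanged, so we assume $a\gamma=1$. We take $\epsilon$ small. Constants $C$ do not depend on $\epsilon$ or $t$. Unless stated otherwise, $t$ ranges over $0$ and a full-measure set of times at which (2) holds. The symbol $o(1)$ denotes a quantity that tends to zero with $\epsilon$, uniformly in these $t$.

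## 3. The energy variables

Put $\sigma=(\rho-1)/\epsilon$ and $m=\rho u$. Since $a(\rho^\gamma-1)/\epsilon^2=\sigma/\epsilon+\frac{\gamma-1}2\Pi^2$, the first two equations of (1) read

$$
\partial_t\sigma+\frac1\epsilon\operatorname{div}m=0,\qquad
\partial_tm+\frac1\epsilon\nabla\sigma+\operatorname{div}S=\mu\Delta u+\kappa\nabla\operatorname{div}u,\tag{6}
$$

where $S=v\otimes v-b\otimes b+\frac12\big(|b|^2+(\gamma-1)\Pi^2\big)I$. By (5), the right side of (2) is bounded. In particular $\|S\|_1\le C$.

The function $F$ is continuous on $[0,\infty)$ and vanishes only at $1$. It equals $\rho-1+O((\rho-1)^2)$ near $1$ and grows like $\rho^{\gamma/2}$ at infinity. Hence

$$
|\sqrt\rho-1|^2+|\rho-1-F(\rho)|+\Phi(\rho-1)\le CF(\rho)^2\qquad(\rho\ge0).\tag{7}
$$

By (2), $\int F(\rho)^2dx\le C\epsilon^2$ for almost every $t$. Continuity of $\rho$ in $L^1_{\rm loc}$ and Fatou's lemma extend this to every $t$. This proves assertion 1, and also gives $\|\sqrt\rho-1\|\le C\epsilon$.

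**Lemma 1.**

(a) $\|\sigma-\Pi\|_1+\|m-v\|_1\le C\epsilon$.

(b) $\int_0^T\big\||u-v|\,|b|\big\|_1\,dt\to0$.

(c) $\kappa\int_0^T\|m-u\|_1^2\,dt\to0$.

*Proof.* Part (a) follows from $|\sigma-\Pi|\le C\epsilon\Pi^2$, which is contained in (7), and from $m-v=(\sqrt\rho-1)v$.

Let $\theta=(1-\sqrt\rho)_+\in[0,1]$. Then $|u|\le|v|+\theta|u|$ and $\|\theta\|_3^3\le\|\theta\|^2\le C\epsilon^2$, so $\|u\|\le C+C\epsilon^{2/3}\|u\|_6$. In both dimensions $\|f\|_6\le C(\|f\|+\|\nabla f\|)$. Absorbing the term $C\epsilon^{2/3}\|u\|$, we get for almost every $t$

$$
\|u\|\le C+C\epsilon^{2/3}\|\nabla u\|.\tag{8}
$$

By (2), it follows that $\int_0^T\|u\|_6^2\le C/\mu$. Also $\int_0^T\|b\|_3^2\le\int_0^T\|b\|\|b\|_6\le C/\sqrt\nu$. The integral in (b) is therefore at most

$$
\int_0^T\|1-\sqrt\rho\|\,\|u\|_6\|b\|_3\le C\epsilon\,\mu^{-1/2}\nu^{-1/4}\to0 .
$$

Finally, $m-u=(\sqrt\rho-1)(v+u)$ and $\kappa\le C/\epsilon$. By (8), the quantity in (c) is at most $C\epsilon(1+\epsilon^{4/3}/\mu)$. This tends to zero because $\epsilon^2/\mu\to0$. ∎

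**Test functions.** For fixed $\epsilon$, each equation in (6), and the equation for $b$, has the form $\partial_tw+\operatorname{div}J=0$ with $w\in L^\infty_t(L^1+L^2)$ and $J\in L^2_t(L^1+L^2)$. By continuity in time,

$$
\big[\langle w,\psi\rangle\big]_0^t=\int_0^t\big(\langle w,\partial_t\psi\rangle+\langle J,\nabla\psi\rangle\big)
$$

for $\psi\in C_c^\infty([0,T]\times\mathbb R^d)$. Since $H^{s-1}\subset L^2\cap L^\infty$, both sides are continuous in $\psi$ for the norm of $L^2_tH^s\cap H^1_tH^{s-1}$. By density in that space, every $\psi\in\mathcal X$ is an admissible test function.

## 4. Acoustic waves decay

For real data $(\phi_0,g_0)\in L^2\times QL^2$ independent of $\epsilon$, let $(\phi,g)$ solve

$$
\partial_t\phi+\frac1\epsilon\operatorname{div}g=0,\qquad
\partial_tg+\frac1\epsilon\nabla\phi=\kappa\nabla\operatorname{div}g.\tag{9}
$$

At each frequency $\xi$ this is a linear ODE, with $\partial_t(|\hat\phi|^2+|\hat g|^2)=-2\kappa|\xi\cdot\hat g|^2$. The field $g$ remains a gradient, and

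$$
\|(\phi,g)(t)\|^2+2\kappa\int_0^t\|\operatorname{div}g\|^2=\|(\phi_0,g_0)\|^2.\tag{10}
$$

Call the data *regular* if their Fourier transforms are bounded and supported in a compact subset of $\mathbb R^d\setminus\{0\}$. Regular data are dense in $L^2\times QL^2$. For such data, $\phi,g\in\mathcal X$, and $g=\chi*g$ for a fixed Schwartz function $\chi$. Young's inequality and $|\xi\cdot\hat g|=|\xi||\hat g|$ then give

$$
\|g\|_{W^{2,\infty}}\le C\|g\|_4,\qquad \|g\|_4\le C\|g\|,\qquad \|g\|\le C\|\operatorname{div}g\|,\tag{11}
$$

with constants depending only on the frequency support.

**Lemma 2.**

(a) *For regular data, $\int_0^T\|g\|_{W^{1,\infty}}\,dt\to0$.*

(b) *For all data and every fixed $f\in L^\infty(0,T;L^2\cap L^\infty)$, we have $\int_0^T\|fg\|\,dt\to0$.*

*Proof.* (a) By (11), it suffices to show that $\int_0^T\|g\|_4^4\to0$. For those $\epsilon$ with $\kappa\ge\epsilon^{-1/2}$, (10) and (11) bound this integral by $C/\kappa\le C\sqrt\epsilon$. So we may assume $\epsilon\kappa\to0$.

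Fix $\xi\ne0$. Eliminating $\phi$ from (9) gives

$$
\epsilon^2\partial_t^2\hat g+\epsilon^2\kappa|\xi|^2\partial_t\hat g+|\xi|^2\hat g=0 .
$$

Thus $\hat g=c_+e^{\tau_+t/\epsilon}+c_-e^{\tau_-t/\epsilon}$ for small $\epsilon$, where $\tau_\pm$ are the roots of $\tau^2+\epsilon\kappa|\xi|^2\tau+|\xi|^2=0$. They satisfy $\operatorname{Re}\tau_\pm\le0$ and $\tau_\pm\to\pm i|\xi|$. The coefficients $c_\pm$ stay bounded, because $\hat g$ and $\epsilon\partial_t\hat g$ are bounded at $t=0$.

For each component $g_j$, with $\xi_4=-\xi_1-\xi_2-\xi_3$,

$$
\int_0^T\!\!\int g_j^4\,dx\,dt=c_d\iiint\bigg(\int_0^T\prod_{k=1}^4\hat g_j(t,\xi_k)\,dt\bigg)d\xi_1\,d\xi_2\,d\xi_3 .
$$

Since $|\hat g|\le|(\hat\phi_0,\hat g_0)|$, the inner integral is bounded and compactly supported in $(\xi_1,\xi_2,\xi_3)$, uniformly in $\epsilon$. At fixed nonzero frequencies it is a combination, with bounded coefficients, of sixteen integrals $\int_0^Te^{\omega t/\epsilon}dt$. Here $\operatorname{Re}\omega\le0$ and $\omega\to i\Omega$, with

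$$
\Omega=\pm|\xi_1|\pm|\xi_2|\pm|\xi_3|\pm|\xi_4|.
$$

Each of these integrals has modulus at most $2\epsilon/|\omega|$, so it tends to zero unless $\Omega=0$.

The set $\{\Omega=0\}$ is null. Indeed, fix $\xi_2,\xi_3$ with $\xi_2+\xi_3\ne0$. The line $\mathbb R(\xi_2+\xi_3)$ is null because $d\ge2$. For $\xi_1$ off this line, $\xi_1$ and $\xi_4$ are not parallel, so $\nabla_{\xi_1}\Omega=\pm\xi_1/|\xi_1|\pm\xi_4/|\xi_4|\neq0$. The zeros of $\Omega$ there form a hypersurface. Dominated convergence now proves (a).

(b) For regular data, use (a) and $\|fg\|\le\|f\|\|g\|_\infty$. The general case follows by linearity and density, since (10) gives $\int_0^T\|fg\|\le C\|(\phi_0,g_0)\|$. ∎

## 5. Removing the acoustic energy

Let $N=\|U_0\|^2+\|B_0\|^2$. The next result says that, once the wave is subtracted, the solution asymptotically obeys the energy inequality of the incompressible problem.

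**Proposition 3.** *If $(\phi,g)$ solves (9) with data $(\Pi_*,Qv_*)$, then*

$$
\|v-g\|^2+\|b\|^2\le N+o(1).\tag{12}
$$

*Proof.* We claim that, for any data $(\phi_0,g_0)\in L^2\times QL^2$,

$$
\big[\langle\Pi,\phi\rangle+\langle v,g\rangle\big]_0^t+2\kappa\int_0^t\langle\operatorname{div}u,\operatorname{div}g\rangle=o(1).\tag{13}
$$

The left side is linear in $(\phi_0,g_0)$. By (2), (10) and Cauchy–Schwarz, its modulus is at most $C\|(\phi_0,g_0)\|$. So it suffices to prove (13) for regular data.

For such data, test (6) with $(\phi,g)$ and use (9). The terms of order $1/\epsilon$ cancel, leaving

$$
\begin{aligned}
&\big[\langle\sigma,\phi\rangle+\langle m,g\rangle\big]_0^t+2\kappa\int_0^t\langle\operatorname{div}u,\operatorname{div}g\rangle\\
&\qquad=\int_0^t\langle S,\nabla g\rangle-\mu\int_0^t\langle\nabla u,\nabla g\rangle+\kappa\int_0^t\langle m-u,\nabla\operatorname{div}g\rangle .
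\end{aligned}
$$

The first term on the right is $o(1)$ by $\|S\|_1\le C$ and Lemma 2(a). The second is $O(\sqrt\mu)$ by (2). The third is $o(1)$ by Lemma 1(c), since (10) and (11) give $\kappa\int_0^T\|\nabla\operatorname{div}g\|_\infty^2\le C$. On the left, $\phi$ and $g$ are uniformly bounded, so Lemma 1(a) lets us replace $(\sigma,m)$ by $(\Pi,v)$. This proves (13).

Now take the data $(\Pi_*,Qv_*)$ and set $A=\|\Pi_*\|^2+\|Qv_*\|^2$. The right side of (2) tends to $A+N$, and the right side of (10) equals $A$. The bracket in (13) tends to $A$ at time $0$. Adding (2) and (10) and subtracting twice (13), we obtain

$$
\|\Pi-\phi\|^2+\|v-g\|^2+\|b\|^2+2\kappa\int_0^t\|\operatorname{div}(u-g)\|^2\le(A+N)+A-2A+o(1).
$$

This implies (12). ∎

## 6. Proof of the theorem

Let $g$ be as in Proposition 3, and put

$$
z^\pm=v\pm b,\qquad Z^\pm=U\pm B,\qquad e=\|v-g-U\|^2+\|b-B\|^2 .
$$

System (3) becomes

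$$
\partial_tZ^\pm+Z^\mp\cdot\nabla Z^\pm+\nabla p=0,\qquad\operatorname{div}Z^\pm=0,\tag{14}
$$

where we may take $p=-\sum_{i,j}\Delta^{-1}\partial_i\partial_j(Z^+_iZ^-_j)$. The space $\mathcal X$ is an algebra and is preserved by bounded Fourier multipliers. Hence $q^\pm:=\frac12|Z^\pm|^2-p$ belongs to $\mathcal X$.

By (14), the norms $\|Z^\pm\|$ are constant, so $\|U\|^2+\|B\|^2=N$. Also $\langle g,U\rangle=0$, since $g$ is a gradient. Finally, $\sum_\pm\langle z^\pm,Z^\pm\rangle=2\langle v,U\rangle+2\langle b,B\rangle$, and at time $0$ this tends to $2N$. Expanding $e$ and using (12) therefore gives

$$
e(t)\le-\sum_\pm\big[\langle z^\pm,Z^\pm\rangle\big]_0^t+o(1).\tag{15}
$$

Test the sum and the difference of the equations for $m$ and $b$ with $Z^+$ and $Z^-$, respectively. All gradient terms drop out:

$$
\begin{aligned}
\big[\langle m\pm b,Z^\pm\rangle\big]_0^t
={}&\int_0^t\langle m\pm b,\partial_tZ^\pm\rangle-\int_0^t\langle\mu\nabla u\pm\nu\nabla b,\nabla Z^\pm\rangle\\
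&+\int_0^t\big\langle v\otimes v-b\otimes b\pm(b\otimes u-u\otimes b),\nabla Z^\pm\big\rangle .
\end{aligned}
$$

The diffusion term is $O(\sqrt\mu+\sqrt\nu)$ by (2). By Lemma 1(a) and (b), replacing $m$ and $u$ by $v$ in the other terms costs $o(1)$. The tensor in the last line then becomes exactly $z^\pm\otimes z^\mp$. With $w^\pm=z^\pm-Z^\pm$, equation (14) yields

$$
\begin{aligned}
\big[\langle z^\pm,Z^\pm\rangle\big]_0^t
&=\int_0^t\langle z^\pm,\,w^\mp\cdot\nabla Z^\pm-\nabla p\rangle+o(1)\\
&=\int_0^t\langle w^\pm,\,w^\mp\cdot\nabla Z^\pm\rangle+\int_0^t\langle v,\nabla q^\pm\rangle+o(1).
\end{aligned}\tag{16}
$$

The second equality uses $\langle Z^\pm,w^\mp\cdot\nabla Z^\pm\rangle=\langle w^\mp,\nabla\frac12|Z^\pm|^2\rangle$ and the orthogonality of $b$ and $Z^\mp$ to gradients.

The last integral in (16) is $O(\epsilon)$. Indeed, by Lemma 1(a) and the first equation of (6),

$$
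\int_0^t\langle v,\nabla q^\pm\rangle=\epsilon\big[\langle\sigma,q^\pm\rangle\big]_0^t-\epsilon\int_0^t\langle\sigma,\partial_tq^\pm\rangle+O(\epsilon),
$$

and $\sigma$ is bounded in $L^1+L^2$.

For the other integral, write $w^\pm=(w^\pm-g)+g$. Since $\|w^\pm-g\|^2\le2e\le C$ and $\|g\|\le C$,

$$
|\langle w^\pm,w^\mp\cdot\nabla Z^\pm\rangle|\le Ce+C\big\||\nabla Z^\pm|\,g\big\| .
$$

The time integral of the last term is $o(1)$ by Lemma 2(b). So (15) and (16) give

$$
e(t)\le o(1)+C\int_0^te ,
$$

and Gronwall's lemma shows that $e\to0$ in $L^\infty(0,T)$.

Assertion 2 follows at once. So does assertion 3, because $Pv-U=P(v-g-U)$. For a compact set $K$,

$$
\|v-U\|_{L^2(K)}\le\sqrt e+\|\mathbf 1_Kg\| .
$$

The right side is bounded, and it tends to zero in $L^1(0,T)$ by Lemma 2(b). It therefore tends to zero in $L^r(0,T)$ for every $r<\infty$, which is assertion 4. Assertion 1 was proved in Section 3. ∎

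## References

[Br] Y. Brenier, *Convergence of the Vlasov–Poisson system to the incompressible Euler equations*, Comm. Partial Differential Equations 25 (2000), 737–754.

[CF] D. Cobb and F. Fanelli, *Elsässer formulation of the ideal MHD and improved lifespan in two space dimensions*, arXiv:2009.11230.

[DG] B. Desjardins and E. Grenier, *Low Mach number limit of viscous compressible flows in the whole space*, Proc. R. Soc. Lond. A 455 (1999), 2271–2279.

[E] W. M. Elsässer, *The hydromagnetic equations*, Phys. Rev. 79 (1950), 183.

[FKM] E. Feireisl, C. Klingenberg and S. Markfelder, *On the low Mach number limit for the compressible Euler system*, arXiv:1804.09509.

[FNS] E. Feireisl, A. Novotný and Y. Sun, *Dissipative solutions and the incompressible inviscid limits of the compressible magnetohydrodynamic system in unbounded domains*, Discrete Contin. Dyn. Syst. 34 (2014), 121–143.

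[JJL] S. Jiang, Q. Ju and F. Li, *Incompressible limit of the compressible magnetohydrodynamic equations with vanishing viscosity coefficients*, SIAM J. Math. Anal. 42 (2010), 2539–2553. Numbering refers to arXiv:0905.3937.

[K] Y.-S. Kwon, *Incompressible inviscid limit for the full magnetohydrodynamic flows on expanding domains*, Appl. Math. 65 (2020), 483–509.

[L] P.-L. Lions, *Mathematical Topics in Fluid Mechanics, Vol. 1: Incompressible Models*, Oxford University Press, 1996.

[M] N. Masmoudi, *Incompressible, inviscid limit of the compressible Navier–Stokes system*, Ann. Inst. H. Poincaré Anal. Non Linéaire 18 (2001), 199–224.

[S] S. Schochet, *Fast singular limits of hyperbolic PDEs*, J. Differential Equations 114 (1994), 476–512.

[TWZ] T. Tang, E. Wiedemann and L. Zhu, *Inviscid incompressible limit for degenerate compressible Navier–Stokes equations on expanding domains*, arXiv:2607.25028.
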